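\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={150mm,230mm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth}}}
\newcommand{\lda}{\swarrow}
\newcommand{\rda}{\searrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lam}{\lambda}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
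\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CPd}{\mathcal{P}^{\dag}}
\newcommand{\Kd}{\mathcal{K}_{\mathrm{d}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\PA}{\CP\bbA}
\newcommand{\PB}{\CP\bbB}
\newcommand{\QCCat}{\CQ\text{-}\mathbf{CCat}}
\newcommand{\QCls}{\CQ\text{-}\mathbf{Cls}}
\newcommand{\QInfo}{\CQ\text{-}\mathbf{Info}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\DQ}{\mathbf{D}(\QDist)}

\begin{document}

\title{Kan Adjunctions beyond Girard Quantaloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributor between categories enriched over a small quantaloid $\CQ$ induces an Isbell adjunction and a Kan adjunction. The main results on Isbell adjunctions hold for every $\CQ$. Their counterparts for Kan adjunctions have been proved for Girard quantaloids, a hypothesis known to be necessary for the representation results when $\CQ$ is a commutative integral quantale. This paper finds the exact hypotheses for an arbitrary small quantaloid.

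First, the functor that sends a distributor to the closure space of its Kan adjunction is a right adjoint for every $\CQ$.

Second, Kan adjunctions represent all skeletal complete $\CQ$-categories if and only if $\CQ$ is Morita equivalent to a quantale with a one-sided form of dualizing element. They induce a dual equivalence between diagonals of distributors and skeletal complete $\CQ$-categories if and only if $\CQ$ is Morita equivalent to a quantale with a dualizing element. The first criterion also solves a problem of Lai and Shen on regular distributors. We construct a commutative quantale with $18$ elements that has both properties without being Girard, and an integral quantale that has only the first.

Finally, over a divisible quantale, rough set theory on fuzzy sets is shown to represent all separated complete preordered fuzzy sets exactly when the quantale is a Boolean algebra.

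\medskip
\noindent{\bf Keywords:} Quantaloid, $\CQ$-category, Kan adjunction, Girard quantaloid, Frobenius quantale, Morita equivalence.
\end{abstract}

\section{Introduction}

This paper determines over which quantaloids Kan adjunctions are as expressive as Isbell adjunctions.

A quantaloid \cite{Rosenthal1996} is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. Categories enriched over a small quantaloid $\CQ$ include preordered sets, generalized metric spaces and preordered fuzzy sets. Their basic theory is set out in \cite{Stubbe2005,Stubbe2006,Shen2014}.

\subsection{Isbell adjunctions and Kan adjunctions}

A $\CQ$-distributor $\phi:\bbA\oto\bbB$ induces an Isbell adjunction between $\PA$ and $\CPd\bbB$, and a Kan adjunction
$$\phi^*\dashv\phi_*:\PB\rightharpoonup\PA.$$
Their fixed points form skeletal complete $\CQ$-categories $\mathcal{M}(\phi)$ and $\CK(\phi)$. Shen's dissertation \cite{Shen2014} and the paper of Shen and Zhang \cite{Shen2013} prove that both constructions are functorial. They factor through functors
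$$\CU:\QInfo\to\QCls\quad\text{and}\quad\CV:(\QInfo)^{\op}\to\QCls$$
from distributors and infomorphisms to $\CQ$-closure spaces.

For every $\CQ$, the functor $\CU$ has a left adjoint which is also a right inverse, and every skeletal complete $\CQ$-category is isomorphic to some $\mathcal{M}(\phi)$ \cite[Theorems 5.2.2 and 5.2.4]{Shen2014}. The same statements for $\CV$ and $\CK$ are obtained when $\CQ$ is a \emph{Girard} quantaloid \cite[Proposition 6.4.3]{Shen2014}.

\subsection{The Girard hypothesis}

The same contrast runs through later work. Shen, Tao and Zhang \cite{Shen2016} showed that $\mathcal{M}$ always gives a dual equivalence between the quantaloid $\mathbf{B}(\QDist)$ of back diagonals and the category $\QCCat$ of skeletal complete $\CQ$-categories. Lai and Shen characterized each individual $\CK(\phi)$ \cite{Lai2017}, and extended $\CK$ to a faithful functor
$$\Kd:\DQ^{\op}\to\QCCat$$
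on the quantaloid of diagonals \cite{Lai2018}. Diagonals are dually equivalent to $\QCCat$ when $\CQ$ is Girard \cite{Shen2021}. Lai and Shen also proved that
\begin{equation}\label{chain}
\CK(\phi)\text{ is completely codistributive}\Lra\phi\text{ is regular}\Lra\CK(\phi)\text{ is completely distributive},
\end{equation}
with both implications reversible in the Girard case. They posed the problem of finding the minimal requirement on $\CQ$ for this reversibility \cite[Section 1]{Lai2018}.

Converses are known for \emph{commutative integral quantales}. For these, each of the following properties forces $\CQ$ to be Girard:
\begin{itemize}
\item[\rm(1)] $\CK$ is essentially surjective (Lai and Zhang \cite[Theorem 5.3]{Lai2009});
\item[\rm(2)] the implications in \eqref{chain} are reversible (Lai and Shen \cite[Theorem 8.2]{Lai2018}; see also \cite[Section 7]{Lai2006});
\item[\rm(3)] $\Kd$ is an equivalence (Lai and Pang \cite[Proposition 4.3]{Lai2026}).
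\end{itemize}
Dualizing elements are also related to the self-duality of projectivity by Guti\'errez Garc\'ia, H\"ohle and Kubiak \cite{Gutierrez2021}. We claim no novelty for the sufficiency of a dualizing element, nor for its necessity in the two-sided integral case.

\subsection{The exact hypotheses}

Call a unital quantale $R$ \emph{half-Frobenius} if it has an element $d$ and an idempotent $e$ such that
$$Re\to R,\qquad g\mapsto d/g$$
is a bijection. Call it \emph{Frobenius} if $e=1$ can be taken, that is, if it has a dualizing element, not necessarily cyclic. For every small quantaloid $\CQ$ we prove the following.
\begin{itemize}
\item[\rm(A)] $\CV$ has a left adjoint (Theorem \ref{left_adjoint}).
\item[\rm(B)] This left adjoint is a right inverse if and only if $\CK$ is essentially surjective, if and only if $\CQ$ is Morita equivalent to a half-Frobenius quantale (Theorem \ref{one_sided}). An equivalent condition on the arrows of $\CQ$ is that $\CQ$ has \emph{enough negations}.
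\item[\rm(C)] $\Kd$ is an equivalence if and only if there is any equivalence $\DQ^{\op}\simeq\QCCat$, if and only if $\CQ$ is Morita equivalent to a Frobenius quantale (Theorem \ref{two_sided}).
\item[\rm(D)] The implications in \eqref{chain} are reversible for all $\phi$ if and only if $\CQ^{\op}$ has enough negations (Corollary \ref{regular}). This solves the problem of Lai and Shen.
\end{itemize}

The conditions in (B), (C) and (D) coincide when $\CQ$ is finite or self-dual (Proposition \ref{symmetry}). They differ in general, already for integral quantales (Example \ref{shift}). They also hold for an $18$-element commutative quantale that is not even Morita equivalent to a Girard quantaloid (Example \ref{eighteen}). Thus neither commutativity nor integrality can be removed from the three converses above.

Our model is the theory of quasi-Frobenius rings. These are the rings over which every injective module is projective \cite{Faith1967}, a condition that for rings is left-right symmetric. The dualizing arrows of Section \ref{Dualizing} play the part of the Nakayama functor. For $\CQ=\mathbf{2}$ they are related to the known duality on the endomorphisms of a completely distributive lattice \cite{Egger2010,Santocanale2021}.

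\subsection{Applications in fuzzy set theory}

For the quantaloid induced by a divisible quantale $Q$, the categories $\CK(\phi)$ are the property oriented concept lattices of fuzzy relations between fuzzy sets. They represent all separated complete $Q$-preordered $Q$-subsets when $Q$ is a Boolean algebra \cite[Proposition 7.4.2]{Shen2014}. Section \ref{Applications} proves the converse.

\section{Preliminaries}

This section fixes notation, which follows \cite{Shen2014}, and collects the known facts that we use.

\subsection{Quantaloids and $\CQ$-categories}

Throughout, $\CQ$ is a small quantaloid with object set $\CQ_0$. The implications of a quantaloid are defined by
$$g\circ f\leq h\iff g\leq h\lda f\iff f\leq g\rda h.$$
A \emph{quantale} always means a unital one, that is, a one-object quantaloid. In a quantale we write $gf$, $h/f$ and $g\backslash h$ for composition and the implications, $1$ for the unit and $0$ for the bottom element. A quantale is \emph{integral} if $1$ is its top element. In the commutative case both implications are written $f\to h$.

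For $X\in\CQ_0$, let $*_X$ be the $\CQ$-category with one object of type $X$ and hom-arrow $1_X$. Distributors $\bbA\oto *_X$ form the $\CQ$-category $\PA$, and distributors $*_X\oto\bbA$ form $\CPd\bbA$. The Kan adjunction of $\phi:\bbA\oto\bbB$ is given by $\phi^*\lam=\lam\circ\phi$ and $\phi_*\mu=\mu\lda\phi$. The map $\phi^*$ restricts to an isomorphism
$$\CK(\phi)=\phi_*\phi^*(\PB)\cong\im\phi^*\subseteq\PA.$$

A \emph{$\CQ$-closure space} $(\bbB,C)$ consists of a $\CQ$-category $\bbB$ and a $\CQ$-functor $C:\PB\to\PB$ with $1\leq C=CC$. Then $C(\PB)$ is skeletal and complete, and $C:\PB\to C(\PB)$ is a left adjoint. Up to isomorphism, every skeletal complete $\CQ$-category arises in this way \cite[Proposition 4.3.3]{Shen2014}. The morphisms $G:(\bbB,C)\to(\bbB',D)$ of $\QCls$ are the \emph{continuous} $\CQ$-functors, those with $G^{\rightarrow}C\leq DG^{\rightarrow}$. Here $G^{\rightarrow}\mu=\mu\circ G^{\natural}$ and $G^{\natural}=\bbB'(-,G-)$.

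An \emph{infomorphism} from $\phi:\bbA\oto\bbB$ to $\psi:\bbA'\oto\bbB'$ is a pair of $\CQ$-functors $F:\bbA\to\bbA'$ and $G:\bbB'\to\bbB$ with $\phi(-,G-)=\psi(F-,-)$. The functor $\CV$ is defined by $\CV(\phi)=(\bbB,\phi_*\phi^*)$ and $\CV(F,G)=G$ \cite[Section 6.3]{Shen2014}.

\subsection{Complete $\CQ$-categories as modules}

A skeletal complete $\CQ$-category is the same thing as a \emph{module} \cite{Stubbe2006}. A module $L$ is a family of complete lattices $L_X$ $(X\in\CQ_0)$ with an associative and unital action
$$\CQ(X,Y)\times L_X\to L_Y,\qquad(f,x)\mapsto f\otimes x,$$
that preserves joins in each variable. The hom-arrow $L(x,y)$ is the largest $f$ with $f\otimes x\leq y$. The morphisms of $\QCCat$, namely the left adjoint $\CQ$-functors, are the \emph{linear maps}: the type-preserving maps that preserve joins and the action. With the pointwise order on the sets $\Hom(L,M)$ of linear maps, $\QCCat$ is a large quantaloid.

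The two basic modules $\CP X=\CP(*_X)$ and $\CPd X=\CPd(*_X)$ are given by
$$(\CP X)_Y=\CQ(X,Y),\quad g\otimes f=g\circ f;\qquad(\CPd X)_Y=\CQ(Y,X)^{\op},\quad g\otimes f=f\lda g.$$

\begin{prop}[{\cite{Joyal1984,Stubbe2006,Stubbe2007,Shen2014}}]\label{basic}\
\begin{itemize}
\item[\rm(1)] The monomorphisms and epimorphisms of $\QCCat$ are the one-to-one and the surjective linear maps, and bijective linear maps are invertible. The cartesian product $\bigoplus_iL_i$ is both a product and a coproduct.
\item[\rm(2)] For each module $L$ there are order isomorphisms
\begin{align*}
L_X&\cong\Hom(\CP X,L),& x&\mapsto\hat x=-\otimes x,\\
L_X^{\op}&\cong\Hom(L,\CPd X),& x&\mapsto\check x=L(-,x).
\end{align*}
\item[\rm(3)] Call the modules $\bigoplus_i\CP X_i$ \emph{free} and the modules $\bigoplus_i\CPd X_i$ \emph{cofree}. Every module is a quotient of a free module and a submodule of a cofree module. The projective modules are the retracts of free ones, and the injective modules are the retracts of cofree ones.
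\item[\rm(4)] The free modules are the $\PA$ with $\bbA$ discrete, and every $\PA$ is projective. Each linear map $\PB\to\PA$ is $\phi^*$ for a unique $\phi:\bbA\oto\bbB$.
\item[\rm(5)] A module $L$ is projective if and only if it is completely distributive, meaning that $\sup:\CP L\to L$ has a left adjoint $\CQ$-functor.
\item[\rm(6)] The assignment $L\mapsto L^{\op}$ is a dual equivalence between the modules over $\CQ$ and those over $\CQ^{\op}$. Hence $L$ is injective if and only if it is completely codistributive, meaning that $L^{\op}$ is completely distributive.
\end{itemize}
\end{prop}

Two small quantaloids are \emph{Morita equivalent} if their categories of modules are equivalent. We need the following standard fact (compare \cite{Mesablishvili2025}).

\begin{prop}\label{Morita}
Let $P$ be a projective module having every $\CP X$ as a retract. Let $R$ be the quantale $\End(P)$ with the reversed multiplication $ab=b\circ a$. Then $\CQ$ is Morita equivalent to $R$.
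\end{prop}

\begin{proof}
The functor $\Hom(P,-)$ is a retract of a direct sum of functors $L\mapsto L_X$, so it preserves $\mathbf{Sup}$-enriched colimits. Each functor $L\mapsto L_X$ is a retract of it, so it reflects isomorphisms. Thus $P$ is a small-projective strong generator. A cocomplete enriched category with such an object is equivalent to the category of presheaves on that object \cite[Theorem 5.26]{Kelly1982}.
\end{proof}

The next lemma is a variant of \cite[Proposition 6.5.1]{Shen2014}.

\begin{lem}\label{sub}
For a module $L$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $L\cong\CK(\phi)$ for some distributor $\phi$.
\item[\rm(2)] $L$ embeds in a free module.
\item[\rm(3)] The linear maps $L\to\CP W$ $(W\in\CQ_0)$ separate the elements of each $L_X$.
\item[\rm(4)] $L\cong\CK(\phi)$ for some distributor $\phi$ between discrete $\CQ$-categories.
\end{itemize}
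\end{lem}

\begin{proof}
(1)$\Lra$(2) holds because $\CK(\phi)$ embeds in the projective module $\PA$. (2)$\iff$(3) holds because free modules are products. For (2)$\Lra$(4), compose the embedding with a surjection from a free module onto $L$. The composite is some $\phi^*$, and its image is isomorphic to $L$. (4)$\Lra$(1) is trivial.
\end{proof}

\section{Functoriality of the Kan adjunction}

In this section we construct a left adjoint of $\CV$ without assuming any negation on $\CQ$.

Given a $\CQ$-closure space $(\bbB,C)$, let $\bbI_C$ be the full $\CQ$-subcategory of $\CPd\bbB$ on those $\lam$ that satisfy
$$(C\mu)\circ\lam=\mu\circ\lam\qquad\text{for all }\mu\in\PB.$$
Evaluation defines a distributor
$$\xi_C:\bbI_C\oto\bbB,\qquad\xi_C(\lam,y)=\lam(y),$$
and $(\xi_C^*\mu)(\lam)=\mu\circ\lam$.

\begin{thm}\label{left_adjoint}
For every small quantaloid $\CQ$, the functor $\CV:(\QInfo)^{\op}\to\QCls$ has a left adjoint $\CG$. It is given by $\CG(\bbB,C)=\xi_C$, and the components of the unit are identity $\CQ$-functors. Moreover, $\CV\CG(\bbB,C)=(\bbB,C)$ if and only if $C(\PB)\cong\CK(\phi)$ for some distributor $\phi$.
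\end{thm}

\begin{proof}
{\bf Step 1.} Let $\phi:\bbA\oto\bbB'$ be a distributor and $G:\bbB\to\bbB'$ a $\CQ$-functor. Then
\begin{align*}
&G:(\bbB,C)\to\CV(\phi)\text{ is continuous}\\
\iff{}&\forall\mu\in\PB,\ G^{\rightarrow}C\mu\leq\phi_*\phi^*G^{\rightarrow}\mu\\
\iff{}&\forall\mu\in\PB,\ (C\mu)\circ G^{\natural}\circ\phi\leq\mu\circ G^{\natural}\circ\phi&&(\phi^*\dashv\phi_*)\\
\iff{}&\forall x\in\bbA_0,\ \phi(x,G-)\in\bbI_C.&&(\mu\leq C\mu)
\end{align*}
Taking $\phi=\xi_C$, we see that $1_{\bbB}:(\bbB,C)\to\CV(\xi_C)$ is continuous.

{\bf Step 2.} This morphism is universal. Let $G:(\bbB,C)\to\CV(\phi)$ be continuous. We need a unique infomorphism $\phi\to\xi_C$ with second component $G$. Its first component must be $Fx=\phi(x,G-)$. This formula defines a $\CQ$-functor $\bbA\to\CPd\bbB$, the transpose of $G^{\natural}\circ\phi$. By Step 1 its values lie in $\bbI_C$, so $(F,G)$ is the required infomorphism.

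{\bf Step 3.} If $\CV\CG(\bbB,C)=(\bbB,C)$, then $C(\PB)=\CK(\xi_C)$. Conversely, suppose $C(\PB)\cong\CK(\phi)$. For each linear map $H:C(\PB)\to\CP W$, Proposition \ref{basic}(4) gives $HC=-\circ\lam$ for some $\lam:*_W\oto\bbB$. Since $CC=C$, we have $\lam\in\bbI_C$. These maps $H$ separate elements by Lemma \ref{sub}, so $\xi_C^*\mu=\xi_C^*\mu'$ implies $C\mu=C\mu'$. The reverse implication holds by the definition of $\bbI_C$. Hence the closure operators $(\xi_C)_*\xi_C^*$ and $C$ have the same fibres. Each sends $\mu$ to the largest element of its fibre, so they are equal.
\end{proof}

\section{Dualizing arrows}\label{Dualizing}

Whatever $\CQ$ is, the quantaloid $\QCCat$ carries a duality between its projective and its injective objects. We describe it here by means of dualizing arrows that need not be endomorphisms.

\begin{defn}
An arrow $d:W\to X$ in a quantaloid is \emph{dualizing} if, for every object $Y$, the map $g\mapsto d\lda g$ is a bijection from the arrows $W\to Y$ to the arrows $Y\to X$.
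\end{defn}

This map forms a Galois connection with $f\mapsto f\rda d$. So $d$ is dualizing if and only if
\begin{equation}\label{dualizing}
(d\lda g)\rda d=g\quad\text{and}\quad d\lda(f\rda d)=f
\end{equation}
for all $g:W\to Y$ and $f:Y\to X$. In particular, the notion is self-dual. A quantaloid is Girard \cite{Rosenthal1992} if it has dualizing arrows $d_X:X\to X$ that are \emph{cyclic}: $d_X\lda f=f\rda d_Y$ for all $f:X\to Y$.

In the rest of this section, arrows and implications are those of $\QCCat$, and composition is written by juxtaposition.

\begin{lem}\label{Isbell}
The left adjoint $d:\CP X\to\CPd X$ of the Isbell adjunction on $*_X$, that is, the linear map with $d(1_X)=1_X$, is dualizing.
\end{lem}

\begin{proof}
Let $x,y\in L_X$. Linear maps out of $\CP X$ are compared by their values at $1_X$, and $\CPd X$ carries the reversed order. Hence
$$\check x\hat y\leq d\iff 1_X\leq L(y,x)\iff y\leq x.$$
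Thus $d\lda\hat y=\check y$, and the claim follows from Proposition \ref{basic}(2).
\end{proof}

\begin{lem}\label{sums}
If each $d_i:P_i\to I_i$ is dualizing, then there is a dualizing arrow $\bigoplus_iP_i\to\bigoplus_iI_i$.
\end{lem}

\begin{proof}
Let $d$ have the component $d_i$ from $P_i$ to $I_i$, and the largest linear map from $P_j$ to $I_i$ for $j\neq i$. For $G=(G_i):\bigoplus_iP_i\to L$ and $F=(F_i):L\to\bigoplus_iI_i$, we have $FG\leq d$ if and only if $F_iG_i\leq d_i$ for all $i$. So $d\lda G=(d_i\lda G_i)_i$, and $G\mapsto d\lda G$ is bijective.
\end{proof}

\begin{lem}\label{retracts}
Let $d:P\to I$ be dualizing. There is a multiplicative bijection $e\mapsto\bar e$ from $\End(P)$ to $\End(I)$. For each idempotent $e$, there is a dualizing arrow $\im e\to\im\bar e$.
\end{lem}

\begin{proof}
The map $e\mapsto\bar e=d\lda(d\lda e)$ is a composite of two bijections $\End(P)\to\Hom(P,I)\to\End(I)$. By \eqref{dualizing} we have $\bar e\rda d=d\lda e$, that is,
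\begin{equation}\label{Nakayama}
\bar eH\leq d\iff He\leq d\qquad\text{for all }H:P\to I.
\end{equation}
This property determines $\bar e$. Applying it twice gives
$$\bar e_1\bar e_2H\leq d\iff\bar e_2He_1\leq d\iff He_1e_2\leq d,$$
so $\overline{e_1e_2}=\bar e_1\bar e_2$.

Now let $e$ be idempotent. Split $e=sr$ through $P'=\im e$ and $\bar e=s'r'$ through $I'=\im\bar e$, so that $rs=1$ and $r's'=1$. Define $d'=(s'\rda d)\lda r:P'\to I'$. Thus $H\leq d'$ if and only if $s'Hr\leq d$. For $F_0:L\to I$ and $G:P'\to L$, formula \eqref{Nakayama} and $re=r$ give
\begin{equation}\label{restrict}
(r'F_0)G\leq d'\iff\bar eF_0Gr\leq d\iff F_0Gr\leq d.
\end{equation}
Fix $G$, and put $G'=(d'\lda G)\rda d'\geq G$ and $F_0=d\lda(Gr)$. By \eqref{restrict}, $r'F_0\leq d'\lda G$, and hence $(r'F_0)G'\leq d'$. Applying \eqref{restrict} to $G'$ gives $G'r\leq F_0\rda d=Gr$. Therefore $G'=G$, which is the first identity in \eqref{dualizing} for $d'$.

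The second is symmetric. For $F:L\to I'$ and $G_0:P\to L$, we have $F(G_0s)\leq d'$ if and only if $s'FG_0\leq d$, by \eqref{Nakayama} and $\bar es'=s'$. The same argument applies with $G_0=(s'F)\rda d$.
\end{proof}

\begin{prop}\label{duality}\
\begin{itemize}
\item[\rm(1)] Every projective module is the domain of a dualizing arrow with injective codomain.
\item[\rm(2)] Every injective module is the codomain of a dualizing arrow with projective domain.
\item[\rm(3)] If $d:P\to I$ and $d':P'\to I$ are dualizing, then $P\cong P'$.
\end{itemize}
\end{prop}

\begin{proof}
Lemmas \ref{Isbell} and \ref{sums} give dualizing arrows $\bigoplus_i\CP X_i\to\bigoplus_i\CPd X_i$. Passing to retracts by Lemma \ref{retracts} proves (1) and (2).

For (3), the equation $d\lda G=d'\lda G'$ defines a bijection $G\leftrightarrow G'$ between $\Hom(P,L)$ and $\Hom(P',L)$. It is natural in $L$, since $d\lda(HG)=(d\lda G)\lda H$ and likewise for $d'$. The Yoneda lemma gives $P\cong P'$.
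\end{proof}

\section{Representation by Kan adjunctions}

We now prove statements (B), (C) and (D) of the introduction.

\subsection{When $\CK$ is essentially surjective}

\begin{defn}
A \emph{negation} on $X\in\CQ_0$ is a linear map $n:\CPd X\to\CP W$ for some $W\in\CQ_0$. Explicitly, it is a family of maps $n:\CQ(Y,X)\to\CQ(W,Y)$ $(Y\in\CQ_0)$ such that
$$n\Big(\bw_if_i\Big)=\bv_in(f_i)\quad\text{and}\quad n(f\lda g)=g\circ n(f)$$
for all $f,f_i:Y\to X$ and $g:Y\to Z$. We say that $\CQ$ has \emph{enough negations} if any two distinct arrows $f,f':Y\to X$ satisfy $n(f)\neq n(f')$ for some negation $n$ on $X$.
\end{defn}

If $d:W\to X$ is a dualizing arrow of $\CQ$, then $f\mapsto f\rda d$ is a bijective negation, being the inverse of the linear map $g\mapsto d\lda g$. So Girard quantaloids have enough negations.

\begin{thm}\label{one_sided}
For a small quantaloid $\CQ$, the following conditions are equivalent:
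\begin{itemize}
\item[\rm(1)] The left adjoint $\CG$ of $\CV$ is a right inverse of $\CV$.
\item[\rm(2)] Every skeletal complete $\CQ$-category is isomorphic to $\CK(\phi)$ for some distributor $\phi$.
\item[\rm(3)] $\CQ$ has enough negations.
\item[\rm(4)] Every injective module is projective.
\item[\rm(5)] $\CQ$ is Morita equivalent to a half-Frobenius quantale.
\end{itemize}
\end{thm}

\begin{proof}
(1)$\iff$(2): This follows from Theorem \ref{left_adjoint}, since every module is isomorphic to some $C(\PB)$.

(2)$\Lra$(3): Apply Lemma \ref{sub} to $\CPd X$.

(3)$\Lra$(4): By Lemma \ref{sub}, $\CPd X$ embeds in a free module. As $\CPd X$ is injective, the embedding splits, so $\CPd X$ is projective. Hence so is every retract of a cofree module.

(4)$\Lra$(2): Every module embeds in an injective module, hence in a free one. Apply Lemma \ref{sub}.

(4)$\Lra$(5): Let $P_0=\bigoplus_{X\in\CQ_0}\CP X$. By (4) and Proposition \ref{duality}(1), we can choose recursively dualizing arrows
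\begin{equation}\label{orbit}
P_0\to P_1\to P_2\to\cdots
\end{equation}
with $P_k$ both injective and projective for $k\geq1$. Put $P=\bigoplus_{k\geq0}P_k$ and $P'=\bigoplus_{k\geq1}P_k$, with inclusion $i:P'\to P$ and projection $p:P\to P'$. Lemma \ref{sums} gives a dualizing arrow $d':P\to P'$.

By Proposition \ref{Morita}, $\CQ$ is Morita equivalent to $R=\End(P)$ with the reversed multiplication. Put $e=i\circ p$ and $d=i\circ d'$. Then
$$Re=\{i\circ F\mid F\in\Hom(P,P')\}.$$
The element $d/(i\circ F)$ of $R$ is the largest $G\in\End(P)$ with $i\circ F\circ G\leq i\circ d'$, which is $F\rda d'$. Since $d'$ is dualizing, $F\mapsto F\rda d'$ is a bijection $\Hom(P,P')\to\End(P)$. Thus $R$ is half-Frobenius.

(5)$\Lra$(4): Condition (4) is Morita invariant, so we may assume that $\CQ$ is a half-Frobenius quantale $R$, with unique object $*$. The map $g\mapsto d/g$ is then an isomorphism of modules from the retract $Re$ of $\CP{*}$ onto $\CPd{*}$. So all cofree modules and their retracts are projective.
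\end{proof}

By Proposition \ref{basic}(6), applying the theorem to $\CQ^{\op}$ gives
\begin{equation}\label{opposite}
\CQ^{\op}\text{ has enough negations}\iff\text{every projective module over $\CQ$ is injective}.
\end{equation}
Recall that $\phi$ is \emph{regular} if $\phi\circ\psi\circ\phi=\phi$ for some distributor $\psi$.

\begin{cor}\label{regular}
For a small quantaloid $\CQ$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] For every distributor $\phi$, the three statements in \eqref{chain} are equivalent.
\item[\rm(2)] $\CQ^{\op}$ has enough negations.
\item[\rm(3)] $\CQ^{\op}$ is Morita equivalent to a half-Frobenius quantale.
\end{itemize}
\end{cor}

\begin{proof}
The implications \eqref{chain} always hold \cite{Lai2018}. So (1) says that $\CK(\phi)$ is injective whenever it is projective. By Lemma \ref{sub}, every projective module is isomorphic to some $\CK(\phi)$. Now use \eqref{opposite} and Theorem \ref{one_sided}.
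\end{proof}

\subsection{When $\Kd$ is an equivalence}

The objects of $\DQ$ are the distributors. An arrow from $\phi:\bbA\oto\bbB$ to $\psi:\bbA'\oto\bbB'$ is represented by distributors $\zeta:\bbA\oto\bbA'$ and $\eta:\bbB\oto\bbB'$ with $\psi\circ\zeta=\eta\circ\phi$. Two pairs represent the same arrow when these composites agree. Under the isomorphisms $\CK(\phi)\cong\im\phi^*$, the functor $\Kd$ of \cite[Section 5]{Lai2018} sends $(\zeta,\eta)$ to the restriction $\zeta^*:\im\psi^*\to\im\phi^*$.

Let $\CS$ be the category of pairs $(L,\bbA)$ with $L$ a submodule of $\PA$. Its morphisms $(L,\bbA)\to(M,\bbB)$ are the linear maps $L\to M$ that extend to linear maps $\PA\to\PB$. The next lemma is essentially the main theorem of \cite{Shen2021}.

\begin{lem}\label{S}
The assignment $(\phi:\bbA\oto\bbB)\mapsto(\im\phi^*,\bbA)$ is an equivalence $\DQ^{\op}\to\CS$. It identifies $\Kd$ with the forgetful functor $\CS\to\QCCat$.
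\end{lem}

\begin{proof}
Each submodule of $\PA$ is a quotient of a free module, hence of the form $\im\phi^*$. The restriction of $\zeta^*$ to $\im\psi^*$ determines $(\psi\circ\zeta)^*$, which gives faithfulness. Suppose $\zeta^*$ maps $\im\psi^*$ into $\im\phi^*$. Since $\PB'$ is projective, $\zeta^*\psi^*=\phi^*\eta^*$ for some $\eta$, which gives fullness.
\end{proof}

\begin{thm}\label{two_sided}
For a small quantaloid $\CQ$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] $\Kd:\DQ^{\op}\to\QCCat$ is an equivalence.
\item[\rm(2)] The categories $\DQ^{\op}$ and $\QCCat$ are equivalent.
\item[\rm(3)] Both $\CQ$ and $\CQ^{\op}$ have enough negations; that is, the projective and the injective modules coincide.
\item[\rm(4)] $\CQ$ is Morita equivalent to a Frobenius quantale.
\end{itemize}
\end{thm}

\begin{proof}
(1)$\Lra$(2): Trivial.

(2)$\Lra$(3): By Lemma \ref{S} and Proposition \ref{basic}(1), every morphism of $\CS$ that is both monic and epic is invertible.

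{\bf Step 1.} Every linear map $H:L\to M$ between objects $(L,\bbA)$ and $(M,\bbB)$ of $\CS$ lies in $\CS$. Indeed, its graph $\Gamma$ is a submodule of $\PA\oplus\PB\cong\CP(\bbA+\bbB)$, and both projections $\Gamma\to L$ and $\Gamma\to M$ lie in $\CS$. The first is bijective, hence monic and epic, hence invertible in $\CS$. So $H$ is a composite of morphisms of $\CS$.

{\bf Step 2.} Each $(\PB,\bbB)$ is projective and injective in $\CS$. An epimorphism of $\CS$ is surjective, because the inclusion of its image is monic and epic. So projectivity follows from Step 1 and Proposition \ref{basic}(4). A monomorphism $(L,\bbA')\to(M,\bbA)$ is one-to-one, as one sees by testing with the modules $\CP X$. It therefore identifies $L$ with a submodule of $\PA$. By Step 1, every linear map $L\to\PB$ extends to $\PA$, and in particular to $M$.

{\bf Step 3.} Every object of $\CS$ is a quotient and a subobject of objects as in Step 2. So every projective object of $\CS$ is a retract of an injective one, and conversely. Thus projective and injective objects coincide in $\CS$, and hence in the equivalent category $\QCCat$.

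(3)$\Lra$(1): The forgetful functor $\CS\to\QCCat$ is faithful. It is full because every $\PB$ is injective, and essentially surjective by Theorem \ref{one_sided}.

(3)$\Lra$(4): By Proposition \ref{duality}(2), the sequence \eqref{orbit} extends to dualizing arrows $P_k\to P_{k+1}$ for all $k\in\mathbb{Z}$, with every $P_k$ projective. Put $P=\bigoplus_{k\in\mathbb{Z}}P_k$. Lemma \ref{sums} gives a dualizing arrow
$$P\to\bigoplus_{k\in\mathbb{Z}}P_{k+1}\cong P.$$
So $\End(P)$ is Frobenius with either order of multiplication, and Proposition \ref{Morita} applies.

(4)$\Lra$(3): Over a Frobenius quantale $\CP{*}\cong\CPd{*}$, so free and cofree modules coincide. Condition (3) is Morita invariant.
\end{proof}

Since $\mathbf{B}(\QDist)^{\op}\simeq\QCCat$ for every $\CQ$ \cite{Shen2016}, the theorem also determines exactly when $\DQ\simeq\mathbf{B}(\QDist)$.

\begin{prop}\label{symmetry}
Suppose that $\CQ\cong\CQ^{\op}$, or that $\CQ$ has finitely many arrows. Then $\CQ$ has enough negations if and only if $\CQ^{\op}$ does.
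\end{prop}

\begin{proof}
The first case is trivial. In the second, by symmetry, we may assume that $\CQ$ has enough negations, and consider the sequence \eqref{orbit}. By Lemma \ref{retracts}, all the sets $\End(P_k)$ have the same finite cardinality $N$.

Being projective, $P_k$ is a retract of a direct sum of copies of $P_0$. So its identity map is a join of maps that factor through $P_0$. At most $N$ of these maps are distinct, so $P_k$ is a retract of the finite module $P_0^N$. Hence $P_k\cong P_l$ for some $k<l$. Applying Proposition \ref{duality}(3) $k$ times gives $P_0\cong P_{l-k}$, which is injective. Therefore every projective module is injective.
\end{proof}

\section{When $\CQ$ is a quantale}

For integral quantales and for finite commutative quantales, the Morita equivalence can be replaced by a condition inside the quantale. These conditions lead to our two counterexamples. Over a quantale $Q$, a negation is a map $n:Q\to Q$ that turns meets into joins and satisfies $n(f/g)=g\,n(f)$.

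\subsection{Integral quantales}

\begin{thm}\label{integral}
An integral quantale $Q$ has enough negations if and only if there is an idempotent $e$ such that $g\mapsto 0/g$ is a bijection $Qe\to Q$. Both $Q$ and $Q^{\op}$ have enough negations if and only if $0$ is dualizing.
\end{thm}

\begin{proof}
Sufficiency in both statements follows from Theorems \ref{one_sided} and \ref{two_sided}.

Suppose $Q$ has enough negations. Then $\CPd{*}$ is a retract of a free module. This means that there are negations $n_i$ and elements $z_i$ with $f=\bw_iz_i/n_i(f)$ for all $f\in Q$. The pointwise join $n=\bv_in_i$ is again a negation, and $0/n(f)\leq f$. Since $1$ is the empty meet,
$$f\,n(f)=n(f/f)=n(1)=0.$$
Hence $f=0/n(f)$. Put $e=n(0)$, so that $n(0/g)=ge$ for all $g$. Then $ee=n(0/e)=n(0)=e$, and the image of $n$ is $Qe$. So $g\mapsto0/g$ is a bijection $Qe\to Q$ with inverse $n$.

In particular $g\mapsto0/g$ is surjective, which means that $0/(f\backslash0)=f$ for all $f$. If $Q^{\op}$ also has enough negations, the mirror identity holds too, and $0$ is dualizing.
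\end{proof}

For commutative $Q$ this recovers the three converses quoted in the introduction. The next example shows that $e\neq1$ can be unavoidable. It uses an ordinal sum twisted by a shift, an idea taken from the kites of Dvure\v{c}enskij and Kowalski \cite{Dvurecenskij2014}.

\begin{exmp}\label{shift}
Let $\bbN=\{0,1,2,\dots\}$, and write $A^-=\{k\in\bbN\mid k+1\in A\}$ for $A\subseteq\bbN$. Let $Q$ consist of two copies of the powerset of $\bbN$, with \emph{upper} elements $A$ and \emph{lower} elements $B'$. Each copy is ordered by inclusion, and every lower element lies below every upper one. Define
$$A\cdot B=A\cap B,\qquad A\cdot B'=(A\cap B)',\qquad B'\cdot A=(B\cap A^-)',\qquad A'\cdot B'=\emptyset'.$$
The map $A\mapsto A^-$ preserves $\bbN$, unions and intersections, so this product is associative with unit $\bbN$. It preserves joins of lower elements. The join of any other family is the union of its upper members, and this is preserved too: after multiplication by a fixed element, each lower member of the family lies below each upper member. So $Q$ is an integral quantale with $0=\emptyset'$, and
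$$0/A=(\bbN\setminus A^-)',\qquad 0/B'=\bbN\setminus B.$$

Let $e=\{1,2,\dots\}$. Then $Qe$ consists of all lower elements and of the upper elements $A\subseteq e$. So $g\mapsto0/g$ is a bijection $Qe\to Q$, and $Q$ has enough negations. But $0/e=0/\bbN$, so $0$ is not dualizing, and $Q^{\op}$ does not have enough negations.

Consequently, over $Q$ the functor $\Kd$ is essentially surjective but not full. Over $Q^{\op}$ it is full but not essentially surjective, and the three statements in \eqref{chain} are always equivalent. Neither quantale is Morita equivalent to a Frobenius quantale.
\end{exmp}

\subsection{Commutative quantales}

Let $Q$ be commutative and $e\leq1$ an idempotent. Then $eQ$ is a quantale with unit $e$ and with the joins of $Q$. For $z\in eQ$ we have $z\leq f\iff z\leq ef$. Consequently the map
\begin{equation}\label{local}
Q\to eQ,\qquad f\mapsto ef
\end{equation}
preserves meets and implications, where those of $eQ$ are computed in $eQ$.

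Lai and Pang \cite{Lai2026} gave an example in which $\Kd$ is not full. We can decide fullness whenever
\begin{equation}\label{squares}
\bv_it_i=1\quad\text{implies}\quad\bv_it_i^2=1.
\end{equation}
This holds in frames. It holds in totally ordered quantales and in complete BL-algebras, where $st\leq s^2\vee t^2$. It also holds in finite quantales, as one sees by expanding a high power of $\bv_it_i$.

\begin{thm}\label{commutative}
Consider the following conditions on a commutative quantale $Q$:
\begin{itemize}
\item[\rm(1)] $\CK$ is essentially surjective.
\item[\rm(2)] $\Kd$ is an equivalence.
\item[\rm(3)] $\Kd$ is full.
\item[\rm(4)] $1$ is a join of idempotents $e$ for which $eQ$ is a Girard quantale.
\end{itemize}
Then {\rm(4)}$\Lra${\rm(1)}$\iff${\rm(2)}$\Lra${\rm(3)}. If $Q$ satisfies \eqref{squares}, then {\rm(1)}, {\rm(2)} and {\rm(3)} are equivalent. If $Q$ is finite, then all four conditions are equivalent.
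\end{thm}

\begin{proof}
(1)$\iff$(2)$\Lra$(3) follows from Theorems \ref{one_sided} and \ref{two_sided}, since $Q=Q^{\op}$.

(4)$\Lra$(1): Suppose $eQ$ is Girard, with bijective negation $\neg_e$. By the properties of \eqref{local}, $n_e(f)=\neg_e(ef)$ is a negation on $Q$. The value $n_e(f)$ determines $ef$, and $f$ is the join of these elements $ef$. So $Q$ has enough negations.

From now on assume (3), and put $\Phi_b(y)=(y\to b)\to b$ for $b,y\in Q$.

{\bf Step 1.} There are elements $t_b$ $(b\in Q)$ such that
\begin{equation}\label{tb}
\bv_bt_b=1\quad\text{and}\quad t_b\Phi_b(y)\leq y\quad\text{for all }b,y\in Q.
\end{equation}
Let $N$ be the submodule of the free module $Q^Q$ generated by the vectors $\Phi(y)=(\Phi_b(y))_b$. Since $\Phi_b(y)\to b=y\to b$, an element $\nu=\bv_yc_y\Phi(y)$ of $N$ satisfies
$$\nu_b\leq b\iff\bv_yc_yy\leq b.$$
So $\nu\mapsto\bv_yc_yy$ is a well-defined linear map $N\to Q$. By (3) and Lemma \ref{S}, it extends to a linear map $\nu\mapsto\bv_bs_b\nu_b$ on $Q^Q$. Thus $y=\bv_bs_b\Phi_b(y)$ for all $y$. Put $t_b=s_b\Phi_b(1)=s_b(b\to b)$. Then \eqref{tb} follows, because $(b\to b)\Phi_b(y)\leq\Phi_b(y)$.

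{\bf Step 2.} If $Q$ is finite, then (4) holds. Since $t_b\leq1$, there is an $m\geq1$ such that every $e_b=t_b^m$ is idempotent. Expanding $1=(\bv_bt_b)^{m|Q|}$ gives $\bv_be_b=1$. By \eqref{tb} and $y\leq\Phi_b(y)$, we have $e_b\Phi_b(y)=e_by$. As \eqref{local} preserves implications, $e_bb$ is a dualizing element of $e_bQ$.

{\bf Step 3.} If $Q$ satisfies \eqref{squares}, then (1) holds. It suffices to show that $L=\CPd{*}$ is completely distributive. Write $\sqsubseteq$ for the order of $L$, the reverse of that of $Q$, and $\bigsqcup$ for its joins. In $L$ we have $r\otimes b=r\to b$ and $L(b,m)=m\to b$. So \eqref{tb} yields
\begin{itemize}
\item[\rm(a)] $t_b\otimes m\sqsubseteq L(b,m)\otimes b$ for all $m\in L$;
\item[\rm(b)] $r\otimes b\sqsubseteq r'\otimes b$ implies $t_br\leq r'$.
\end{itemize}
For $x\in L$, define $Tx\in\CP L$ by
$$(Tx)(b)=\bw_{\mu\in\CP L}\big(L(x,\sup\mu)\to\mu(b)\big).$$
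Let $\mu\in\CP L$ and $c=L(x,\sup\mu)$. Since $\sup\mu=\bigsqcup_m\mu(m)\otimes m$, property (a) gives
$$t_b\,c\,L(b,x)\otimes b\ \sqsubseteq\ t_b\otimes\sup\mu\ \sqsubseteq\ \bigsqcup_m\mu(m)L(b,m)\otimes b\ \sqsubseteq\ \mu(b)\otimes b.$$
By (b), $t_b^2\,c\,L(b,x)\leq\mu(b)$. Hence $t_b^2L(b,x)\leq(Tx)(b)$, and (a) gives
$$t_b^3\otimes x\ \sqsubseteq\ (Tx)(b)\otimes b\ \sqsubseteq\ \sup Tx.$$
Two applications of \eqref{squares} give $\bv_bt_b^4=1$, so $\bv_bt_b^3=1$ and $x\sqsubseteq\sup Tx$. Together with the definition of $T$, this implies
$$L(x,\sup\mu)\leq\CP L(Tx,\mu)\leq L(\sup Tx,\sup\mu)\leq L(x,\sup\mu).$$
Thus $T\dashv\sup$. So $L$ is projective, and Theorem \ref{one_sided} applies.
\end{proof}

Local dualizing elements as in (4) need not glue to a global one.

\begin{exmp}\label{eighteen}
Let $S=\{0,\alpha,\beta,w,z,u,v\}$. Order it with $0$ as least element and with the relations generated by
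$$\alpha<w<u,\qquad w<v,\qquad\beta<z.$$
Let $0$ be absorbing, and multiply the other elements as follows:
$$\begin{array}{c|cccccc}
&u&v&w&z&\alpha&\beta\\\hline
u&u&w&w&z&\alpha&0\\
v&w&v&w&z&0&\beta\\
w&w&w&w&z&0&0\\
z&z&z&z&w&0&0\\
\alpha&\alpha&0&0&0&0&0\\
\beta&0&\beta&0&0&0&0
\end{array}$$
The set $\{u,v,w,z\}$ is a semigroup, obtained from the semilattice $\{u,v,w\}$ by enlarging $w$ to a group of order $2$. In it, $xy=u$ if and only if $x=y=u$, and likewise for $v$. It follows that the whole table is associative. Multiplication is monotone, as one checks on the four generating relations.

Let $Q$ be the set of nonempty down-sets of $S$, with $AB={\downarrow}\{xy\mid x\in A,\ y\in B\}$. For each $x\in S$, both $ux$ and $vx$ lie below $x$, and one of them equals $x$. So $Q$ is a commutative quantale with unit ${\downarrow}u\vee{\downarrow}v$. It has $6\cdot3=18$ elements.

\emph{$Q$ satisfies condition {\rm(4)}.} The quantales $({\downarrow}u)Q$ and $({\downarrow}v)Q$ are isomorphic to the quantales of nonempty down-sets of the ordered monoids
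$$uS=\{0,\alpha,w,z,u\}\quad\text{and}\quad vS=\{0,\beta,w,z,v\}.$$
On the nonzero elements of each monoid, define an order-reversing involution $x\mapsto x^{\perp}$ and an element $\delta$ by
\begin{align*}
uS:&\qquad u^{\perp}=\alpha,\quad w^{\perp}=w,\quad z^{\perp}=z,\quad\delta=\alpha;\\
vS:&\qquad v^{\perp}=\beta,\quad w^{\perp}=z,\quad\delta=\beta.
\end{align*}
In both cases the table shows that $\delta\leq xy\iff x^{\perp}\leq y$. Hence the down-set $d=\{x\mid\delta\not\leq x\}$ satisfies
$$A\to d=\{0\}\cup\{y\neq0\mid y^{\perp}\notin A\}.$$
This operation is an involution, so both quantales are Girard. By Theorem \ref{commutative}, $\Kd$ is an equivalence over $Q$.

\emph{$Q$ is not Girard.} Its lattice has two atoms and three coatoms, because $S\setminus\{0\}$ has two minimal and three maximal elements. So this lattice is not self-dual, and $Q$ has no dualizing element.

\emph{$Q$ is not Morita equivalent to a Girard quantaloid $\mathcal{R}$.} An equivalence of module categories preserves projectivity. It also preserves binary joins of linear maps, which are expressible through $\oplus$. So we would have $Q\cong eEe$ as ordered sets, where $E$ is the endomorphism quantale of a free module over $\mathcal{R}$ and $e$ is an idempotent. The quantale $E$ is Girard \cite[Proposition 6.4.1]{Shen2014}; let $d$ be a cyclic dualizing element. For $x\in eEe$ and $y\in E$, cyclicity gives $xy\leq d\iff x(eye)\leq d$. It follows that $x\mapsto e(x\backslash d)e$ is an order-reversing involution of $eEe$, a contradiction.
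\end{exmp}

\begin{rem}
Theorems \ref{one_sided} and \ref{two_sided} carry no restriction on $\CQ$. Fullness of $\Kd$ on its own is less completely understood. It holds whenever $\CQ^{\op}$ has enough negations, by \eqref{opposite} and Lemma \ref{S}. We have proved the converse only for commutative quantales satisfying \eqref{squares}, and we do not know whether \eqref{squares} can be omitted there.
\end{rem}

\section{Applications in fuzzy set theory}\label{Applications}

By Lemma \ref{sub}, the distributors in Theorem \ref{one_sided} may be taken between discrete $\CQ$-categories, that is, they may be taken to be fuzzy contexts. So the previous section describes when rough set theory on crisp sets represents all complete $Q$-lattices. We now answer the same question for fuzzy sets.

Let $Q$ be a \emph{divisible} quantale, not necessarily commutative: $x\leq y$ implies $x=y(y\backslash x)=(x/y)y$. Such a quantale is integral. It induces a quantaloid $\CQ$ whose objects are the elements of $Q$, with
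$$\CQ(X,Y)=\{f\in Q\mid f\leq X\wedge Y\}\quad\text{and}\quad g\circ f=g(Y\backslash f)$$
for $f:X\to Y$ and $g:Y\to Z$ \cite[Proposition 7.2.2]{Shen2014}. Skeletal complete $\CQ$-categories are the separated complete $Q$-preordered $Q$-subsets. For a fuzzy context $\phi$ between $Q$-subsets, $\CK(\phi)$ is its property oriented concept lattice.

\begin{thm}
For a divisible quantale $Q$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] Every separated complete $Q$-preordered $Q$-subset is isomorphic to the property oriented concept lattice of a fuzzy context.
\item[\rm(2)] $Q$ is a Boolean algebra whose multiplication is the meet.
\end{itemize}
\end{thm}

\begin{proof}
(2)$\Lra$(1): This is \cite[Proposition 7.4.2]{Shen2014}.

(1)$\Lra$(2): By Theorem \ref{one_sided}, $\CQ$ has enough negations.

{\bf Step 1.} $Q$ is a frame. Let $X\in Q$, and let $\iota:X\to1$ be the arrow given by the element $X$. For each $f:W\to X$, the composite $\iota\circ f=X(X\backslash f)$ is the element $f$. So $\iota\otimes-$ is one-to-one on every free module, and hence on $\CPd X$. In other words,
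$$-\lda\iota:\CQ(X,X)\to\CQ(1,X)$$
is one-to-one. Its left adjoint $h\mapsto h\circ\iota=hX$ is therefore surjective. Thus $X=hX$ for some $h\leq X$, and so $X=XX$. In an integral quantale with all elements idempotent, $X\wedge Y=(X\wedge Y)^2\leq XY\leq X\wedge Y$.

{\bf Step 2.} The frame $Q$ is Boolean. Let $n$ be a negation on the object $1$, and write $\neg f=f\to0$. On $\CQ(1,1)=Q$ we have $n(g\to f)=g\wedge n(f)$. In particular $f\wedge n(f)=n(1)=0$. Since $n$ reverses order,
$$n(f)\leq\neg f\wedge n(0)=n(\neg\neg f)\leq n(f).$$
So no negation distinguishes $f$ from $\neg\neg f$, and therefore $f=\neg\neg f$.
\end{proof}

For example, the \L{}ukasiewicz quantale $[0,1]$ is Girard, so rough set theory on crisp sets represents all its complete lattices. By the theorem, rough set theory on fuzzy sets does not represent all its separated complete preordered fuzzy sets.

\end{document}
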